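# Chern currents and Baum–Bott currents as residues of a transgression form

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kaufmann, Lärkäng and Wulcan proved that, on any complex manifold, the characteristic classes of a torsion sheaf and the Baum–Bott residues of a foliation are represented by explicit currents supported on the singular set. We give a short proof of their theorem, for the same connections and the same currents. The current is the residue of a single Chern–Weil transgression form. The analysis reduces to Hironaka's theorem and dominated convergence. The fundamental-cycle formula reduces to a triangular matrix and one elementary integral.

## 1. Introduction

### The theorem

Let $M$ be a complex manifold of dimension $n$ and $\mathcal G$ a coherent analytic sheaf on $M$. Let $\Phi$ be a homogeneous symmetric polynomial of degree $\ell\le n$ in $n$ variables, and let $e_j$ denote the elementary symmetric polynomials. We treat two cases together.

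* **(S)** $Z=\operatorname{supp}\mathcal G$ has positive codimension, and $\ell\ge1$.
* **(F)** $\mathcal G=TM/T\mathcal F$ is the normal sheaf of a holomorphic foliation $\mathcal F$ of rank $\kappa$, the set $Z=\operatorname{sing}\mathcal F$ is where $\mathcal G$ is not locally free, and $\ell>n-\kappa$.

The *data* are:

* a locally finite Stein cover $(U_\alpha)$ with a partition of unity $(\psi_\alpha)$;
* locally free resolutions $(E^\alpha,\varphi^\alpha)$ of $\mathcal G|_{U_\alpha}$ of bounded length, glued into a Green resolution (§2);
* Hermitian metrics and connections $D^\alpha_k$ on the bundles $E^\alpha_k$.

In case (F), $E_0^\alpha=TM$, and $D_0^\alpha$ is torsion free and of type $(1,0)$. Green's construction attaches to $D=(D^\alpha)$ a closed form $\Phi(D)$, whose class is by definition $\Phi(\mathcal G)$.

Drop the index $\alpha$. Outside $Z$, let $\sigma_k$ be the Moore–Penrose inverse of $\varphi_k:E_k\to E_{k-1}$. Write $D\varphi=D\circ\varphi-\varphi\circ D$; we use no super signs. Put

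$$
a=\sigma\,D\varphi\ \text{ in case (S)},\qquad a=-(D\varphi)\sigma+b\,(1-\varphi_1\sigma_1)\ \text{ in case (F)}.\tag{1}
$$

Here $b$ is the $\operatorname{End}(TM)$-valued $(1,0)$-form $b(X)Y=-(D_Y\varphi_1)\sigma_1X$, and the term containing it acts on $E_0$ only.

Let $\chi$ be a smooth function on $[0,\infty)$ that is $0$ near $0$ and $1$ near $\infty$. A *cutoff family* is

$$\chi_\epsilon=\sum_\nu\psi'_\nu\,\chi(|s_\nu|^2/\epsilon).$$

Here $(\psi'_\nu)$ is a partition of unity, and $s_\nu$ is a holomorphic section of a Hermitian bundle near $\operatorname{supp}\psi'_\nu$ that is generically nonzero and vanishes on $Z$. The connections $D+\chi_\epsilon a$ are smooth.

**Theorem** (Kaufmann–Lärkäng–Wulcan [KLW24]).

**(a)** *The limit $R^\Phi=\lim_{\epsilon\to0}\Phi(D+\chi_\epsilon a)$ exists. It is a closed pseudomeromorphic current supported on $Z$, and it represents $\Phi(\mathcal G)$. It is independent of the cutoff family and depends only on the data near $Z$. If $D$ has type $(1,0)$, its components have bidegrees $(\ell+j,\ell-j)$ with $j\ge0$.*

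**(b)** *The currents of two sets of data differ by $dN$, where $N$ is pseudomeromorphic and supported on $Z$. If all connections have type $(1,0)$, the components of $N$ have bidegrees $(\ell+j,\ell-1-j)$ with $j\ge0$.*

**(c)** *Consider only connections of type $(1,0)$. On any open set where $\operatorname{codim}Z\ge\ell$, the current $R^\Phi$ is independent of the data. Where $\operatorname{codim}Z>\ell$, it vanishes.*

**(d)** *In case (S), let $D$ have type $(1,0)$ and let $\operatorname{codim}Z\ge p\ge1$. Then*

$$R^{e_p}=(-1)^{p-1}(p-1)!\,[\mathcal G]_p,$$

*where $[\mathcal G]_p$ is the codimension $p$ part of the fundamental cycle. Moreover $R^{e_{\ell_1}\cdots e_{\ell_m}}=0$ if $m\ge2$, all $\ell_i\ge1$, and $\sum\ell_i\le p$.*

**(e)** *In case (F), the part of $R^\Phi$ supported on a compact connected component $Z'$ of $Z$ represents the Baum–Bott residue $\operatorname{res}^\Phi(\mathcal F;Z')\in H_{2n-2\ell}(Z',\mathbb C)$.*

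This contains Theorems 1.1, 1.2 and 8.1–8.4 of [KLW24]. Their Theorem 1.2 does not list the type $(1,0)$ hypothesis on $D_k^\alpha$ for $k\ge1$. To obtain it as stated, first replace the $(0,1)$-parts of these connections by $\bar\partial$.

### Previous work

For a global resolution, case (S) is due to Lärkäng and Wulcan [LW22], and case (F) to Kaufmann, Lärkäng and Wulcan [KLW23]. The connections (1) are theirs. Using cohesive modules, Han [Ha] treats an analogue of (a) in case (S), and Wei [We] proves a global Poincaré–Lelong formula. Wu [Wu] derives a cohomological version of (d) on compact manifolds from Grothendieck–Riemann–Roch.

To my knowledge, [KLW24] contains the only previous proof of the full theorem.

### What is new

The contribution here is the proof. It is organized around the formula

$$R^\Phi=\Phi(D)+d[T],$$

where $T$ is an explicit transgression form and $[T]$ is its principal value. The following table compares the two proofs.

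| Step | In [KLW24] | Here |
|---|---|---|
| Limits and vanishing | The calculus of pseudomeromorphic and almost semi-meromorphic currents [AW10, AW18], and the Björk–Samuelsson theorem [BS] | One dominated convergence lemma (§3) |
| Connection for foliations | Quoted from [KLW23] | Checked directly (Lemma 5) |
| Transgression | Čech homotopies between three covers | Linear interpolation of the data (§4) |
| Fundamental cycle | Quoted from [LW22], which passes through the Andersson–Wulcan current and the generalized Poincaré–Lelong formula [LW18, LW21] | Additivity of smooth forms and one integral (§5) |
| Baum–Bott class | Green's construction redone over real analytic functions | An explicit gauge transformation (§6) |

Several underlying ideas are classical. Transgression for singular connections is the theme of [HaL]. Cancellation on tori and the degree count in Lemma 4 go back to the theory of residues in [HeL, CH]. Reduction to a Koszul complex by a filtration is standard, and is used for residue currents in [LW18].

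No result of [KLW24], [KLW23] or [LW22] is used. Apart from textbook facts, the inputs are Green's construction and the Baum–Bott definition, which are needed to state the theorem, together with Hironaka's theorem and Malgrange's flatness theorem. Each is stated where it is used.

## 2. Characteristic forms

Let $\nabla=(\nabla_k)$ be a connection on a finite complex $(E,\varphi)$ of smooth vector bundles. Define

$$1+e_1(\nabla)+e_2(\nabla)+\cdots=\prod_k\det\Big(1+\frac i{2\pi}\nabla_k^2\Big)^{(-1)^k},\tag{2}$$

and define the closed form $\Phi(\nabla)$ by writing $\Phi$ as a polynomial in the $e_j$. Call $\nabla$ *compatible* if $\nabla\varphi=0$.

We allow real parameters throughout. That is, we also work on products of $M$ with a real manifold and pull bundles back to them. Let $\mathcal J$ be the ideal of forms generated by $dz_1,\dots,dz_n$. A connection has *type $(1,0)$* if its matrices in holomorphic frames have entries in $\mathcal J$.

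Outside $Z$, a compatible connection on a resolution of $\mathcal G$ induces a connection on the vector bundle $\mathcal G$. In case (S), *adapted* simply means compatible.

In case (F), *adapted* means compatible and inducing a basic connection on $\mathcal G$. A *basic* connection has type $(1,0)$ and satisfies $\nabla_XY=[X,Y]$ modulo $T\mathcal F$ for $X$ in $T\mathcal F$. Take coordinates in which $\partial/\partial z_1,\dots,\partial/\partial z_\kappa$ span $T\mathcal F$. Then "basic" says that the connection matrix in the frame $(\partial/\partial z_j)_{j>\kappa}$ has entries in the ideal $\mathcal J_{\mathcal F}=(dz_{\kappa+1},\dots,dz_n)$. With parameters, we take this as the definition.

All these conditions are preserved by convex combinations with smooth coefficients.

**Lemma 1.**

1. *Suppose $\nabla$ preserves a subcomplex $E'$ of subbundles, $E/E'$ is pointwise exact, and the induced connection on $E/E'$ is compatible. Then $\Phi(\nabla)=\Phi(\nabla|_{E'})$.*
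2. *If $\nabla$ has type $(1,0)$, then $\Phi(\nabla)\in\mathcal J^\ell$.*
3. *If $\nabla$ is adapted, then $\Phi(\nabla)=0$.*

*Proof.* The product (2) is multiplicative for block triangular connections. A compatible connection on a pointwise exact complex preserves $B_k=\operatorname{im}\varphi_{k+1}$ and the isomorphisms $E_k/B_k\cong B_{k-1}$. So (2) telescopes to $1$ for such a complex. This proves 1, and also 3 in case (S).

If a connection matrix has entries in a $d$-stable ideal, so does its curvature. This proves 2. In case (F), telescoping reduces 3 to the induced connection on $\mathcal G$, whose form lies in $\mathcal J_{\mathcal F}^\ell=0$. ∎

### Green's forms

A *simplex* is a tuple $\Delta=(\alpha_0,\dots,\alpha_q)$ with $U_\Delta=\bigcap_jU_{\alpha_j}\neq\emptyset$. Its faces are its subtuples. Let $|\Delta|$ be the standard $q$-simplex, with barycentric coordinates $t_0,\dots,t_q$.

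Green ([Gr, Proposition 1.4]; see also [TT], [Ho, §2]) constructs finite locally free resolutions $E^\Delta$ of $\mathcal G|_{U_\Delta}$, equal to the given ones for $q=0$, with the following properties.

* Each face $\tau$ gives an inclusion of resolutions $E^\tau\subset E^\Delta$, and these inclusions are transitive.
* For each vertex $j$ there is a holomorphic splitting of complexes $E^\Delta=E^{\alpha_j}\oplus K^{\Delta,j}$. Here $K^{\Delta,j}$ is a direct sum of shifted complexes $\mathrm{id}:E^\beta_k\to E_k^\beta$ with $\beta$ in $\Delta$. If $j$ lies in the face $\tau$, then $K^{\tau,j}$ is the sum of some of these summands.

The connections $D^\beta$ thus give a compatible connection on $K^{\Delta,j}$. Let $D^{\Delta,j}$ be its direct sum with $D^{\alpha_j}$, and put

$$D^\Delta=\sum_jt_jD^{\Delta,j}\quad\text{on }U_\Delta\times|\Delta|.$$

This connection depends affinely on $D$. It is adapted, or of type $(1,0)$, wherever all the $D^\alpha$ are. The family $\nabla^\Delta=D^\Delta$ satisfies the following face condition.

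> $(*)$ On $U_\Delta\times|\tau|$, the connection $\nabla^\Delta$ preserves $E^\tau$, restricts to $\nabla^\tau$, and induces a compatible connection on $E^\Delta/E^\tau$.

For any family $\nabla=(\nabla^\Delta)$ satisfying $(*)$, put

$$\gamma_\Delta=\int_{|\Delta|}\Phi(\nabla^\Delta),\qquad
\Phi(\nabla)=\sum_\Delta\psi_{\alpha_0}\,d\psi_{\alpha_1}\wedge\dots\wedge d\psi_{\alpha_q}\wedge\gamma_\Delta.\tag{3}$$

In the fibre integral, $dt_1\wedge\dots\wedge dt_q$ is written first.

*Remark.* For $\nabla^\Delta=D^\Delta$, this is the form $\Phi(D)$ of the theorem, with the collating formula of [BT, Proposition 9.5] written out. Indeed, in the notation of [BT], put $L=-(D''K+KD'')$. Then $(-D''K)^q=L^q+L^{q-1}KD''$ for $q\ge1$. The cocycle relation and $\delta K+K\delta=1$ turn $\sum(-D''K)^q\gamma_q$ into $\sum L^qK\gamma_q$, which is (3). In [KLW24] the new Čech index is placed last instead of first. That amounts to reversing every simplex and affects nothing below.

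**Lemma 2.** *The form (3) is closed. It lies in $\mathcal J^\ell$ if the $\nabla^\Delta$ have type $(1,0)$, and it vanishes on open sets over which they are adapted.*

*Proof.* The last two claims follow from Lemma 1. By $(*)$ and Lemma 1, $\Phi(\nabla^\Delta)$ restricts to $\Phi(\nabla^\tau)$ on each face. Stokes' formula gives $d\gamma_\Delta=0$ for $q=0$, and

$$(-1)^qd\gamma_\Delta=-\sum_j(-1)^j\gamma_{\Delta\setminus j}\qquad(q\ge1).$$

Insert this in the differential of (3). The terms with $j\ge1$ vanish because $\sum d\psi_\alpha=0$. Because $\sum\psi_\alpha=1$, the terms with $j=0$ cancel those in which $d$ falls on $\psi_{\alpha_0}$. ∎

The same proof applies when $\nabla$ and $\psi$ depend on parameters. Formula (3) commutes with substituting a smooth function on $M$ for a parameter.

## 3. Principal values

Consider the functions $\bar s_i/|s|^2$, where $s=(s_i)$ is a local holomorphic tuple with no zeros outside $Z$, and $|s|$ is taken in any smooth Hermitian metric. Let $\mathcal S$ consist of the forms on $M\setminus Z$ that, near each point of $M$, are polynomials in such functions and their differentials, with smooth forms on $M$ as coefficients. Thus $\mathcal S$ is closed under products and under $d$.

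We use Hironaka's theorem in the following form [Hi, BM]. Given a finite list of holomorphic tuples near a point, none identically zero, there is a proper modification $\pi:\widetilde U\to U$ of a neighbourhood, with $\widetilde U$ smooth and covered by charts $w$ in which each tuple satisfies

$$\pi^*s=w^ms',\qquad s'\text{ nowhere zero}.$$

Here $m$ is a multi-index depending on $s$.

Call a form *polar* if its pullback in each chart is $w^{-k}$ times a smooth form, for some multi-index $k$. Since $\pi^*(\bar s_i/|s|^2)=w^{-m}\bar s'_i/|s'|^2$, a form in $\mathcal S$ is polar as soon as its tuples are on the list.

Let $\omega$ be a compactly supported polar form of top degree. Using a fixed partition of unity on $\widetilde U$, write $\pi^*\omega$ as a finite sum of terms $w^{-k}g\,dV$ with $g\in C_c^\infty(\mathbb C^n)$. Put $w_j=r_je^{i\vartheta_j}$, and define $\mathrm{pv}\!\int\omega$ as the sum of the iterated integrals

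$$\int_{(0,\infty)^n}\Big(\int_{[0,2\pi]^n}w^{-k}g(w)\,d\vartheta\Big)\,r_1\cdots r_n\,dr.\tag{4}$$

For smooth $\omega$ this is the ordinary integral.

**Lemma 3.** *The integrals (4) converge. Let $s_1,\dots,s_J$ be on the list, and let $\rho_1,\dots,\rho_J$ be smooth functions on $[0,\infty)$ that are constant near $0$ and near $\infty$. Then*

$$\lim_{\epsilon\to0}\ \mathrm{pv}\!\int\prod_j\rho_j(|s_j|^2/\epsilon)\,\omega=\prod_j\rho_j(\infty)\cdot\mathrm{pv}\!\int\omega.$$

*Proof.* In one variable, $w^{-k}$ times a polynomial in $w,\bar w$ of degree less than $k$ has mean zero on every circle $|w|=r$. Taylor's formula therefore bounds the inner integral by $C\|g\|_{C^k}$, uniformly in $r$. Applying this in one variable at a time gives

$$\Big|\int w^{-k}g\,d\vartheta\Big|\le C_k\|g\|_{C^{|k|}}.\tag{5}$$

So (4) converges.

On the torus of radii $r$, the pullback of $\rho(|s|^2/\epsilon)$ equals $\rho(\lambda|s'|^2)$ with the *constant* $\lambda=r^{2m}/\epsilon$. The functions $\rho(\lambda|s'|^2)$, $\lambda>0$, are bounded in $C^\infty$ near $\operatorname{supp}g$, because they are constant there unless $\lambda$ lies in a fixed compact interval. By (5), the inner integrals with these factors inserted are bounded uniformly in $r$ and $\epsilon$. For fixed $r$, each factor equals $\rho(\infty)$ once $\epsilon$ is small. Dominated convergence finishes the proof. ∎

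Let $\beta\in\mathcal S$, and let $\xi$ be a test form with small support. Put the tuples of a cutoff family on the list. The forms $\chi_\epsilon^k\beta$ are smooth for $k\ge1$, and Lemma 3 gives

$$\int\chi_\epsilon^k\beta\wedge\xi\longrightarrow\mathrm{pv}\!\int\beta\wedge\xi.$$

The left side does not involve $\pi$. The right side involves neither $k$ nor the cutoff family, and one $\pi$ serves for any two families. Hence the current

$$[\beta]=\lim_{\epsilon\to0}\chi_\epsilon^k\beta\qquad(k\ge1)\tag{6}$$

depends only on $\beta$. Define the *residue* of $\beta$ by

$$\operatorname{Res}\beta=d[\beta]-[d\beta].$$

It vanishes wherever $\beta$ is smooth, so it is supported on $Z$. Directly from the definition,

$$\operatorname{Res}d\beta=-d\operatorname{Res}\beta,\qquad
\langle\operatorname{Res}\beta,\xi\rangle=-\,\mathrm{pv}\!\int d(\beta\wedge\xi).\tag{7}$$

By construction, $[\beta]$ and $\operatorname{Res}\beta$ are locally finite sums of direct images of monomial principal values and their differentials. So they are pseudomeromorphic, by the definition in [AW10].

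**Lemma 4.** *Let $\mu$ be a component of $\operatorname{Res}\beta$ of bidegree $(*,q)$. Let $W=\{h=0\}$ have codimension greater than $q$, where $h$ is a holomorphic tuple. Then*

$$\mu=\lim_{\epsilon\to0}\chi(|h|^2/\epsilon)\,\mu.$$

*In particular, $\mu=0$ if $\operatorname{codim}Z>q$.*

*Proof.* Add $h$ to the list, and put $\eta=1-\chi(|h|^2/\epsilon)$ and $\rho(x)=x\chi'(x)$. Let $\xi$ be a test form of bidegree complementary to that of $\mu$. By (7),

$$\langle\mu,\eta\xi\rangle=-\,\mathrm{pv}\!\int\eta\,d(\beta\wedge\xi)+\mathrm{pv}\!\int\rho(|h|^2/\epsilon)\,d\log|h|^2\wedge\beta\wedge\xi.$$

By Lemma 3, both terms tend to zero provided $d\log|h|^2\wedge\xi$ is polar.

In a chart,

$$\pi^*d\log|h|^2=\sum_jm_j\Big(\frac{dw_j}{w_j}+\frac{d\bar w_j}{\bar w_j}\Big)+\text{a smooth form}.$$

Each term of $\xi$ contains a factor $d\bar z_I$ with $|I|=n-q>\dim W$. If $m_j>0$, then $\pi$ maps $\{w_j=0\}$ into $W$. So the holomorphic form $\pi^*dz_I$ pulls back to zero on this hyperplane, which means that $dw_j\wedge\pi^*dz_I$ is divisible by $w_j$. Conjugating, we see that $(d\bar w_j/\bar w_j)\wedge\pi^*\xi$ is smooth. This proves the limit formula.

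For the last claim, take $W=Z$ locally. ∎

## 4. The current: proof of (a) and (b)

Call $(D,a)$ an *admissible pair* if:

* the $D^\alpha$ are smooth connections;
* the $a_k^\alpha$ are $\operatorname{End}(E_k^\alpha)$-valued $1$-forms with entries in $\mathcal S$;
* each $D^\alpha+a^\alpha$ is adapted outside $Z$.

The pair has *type $(1,0)$* if $D$ and $a$ do. We prove the theorem for all admissible pairs. This freedom is what makes §5 short.

**Lemma 5.** *Formula (1) defines an admissible pair, of type $(1,0)$ if $D$ is. In case (S), $\sigma$ may be replaced by any degree one map with entries in $\mathcal S$ such that $\varphi\sigma+\sigma\varphi=1$.*

*Proof.* Let $r$ be the rank of $\varphi_k$ outside $Z$, and put $s=\Lambda^r\varphi_k$. For every linear map $A:E_k\to E_{k-1}$,

$$\operatorname{tr}(\sigma_kA)=\frac1{|s|^2}\Big\langle\frac d{dx}\Big|_{x=0}\Lambda^r(\varphi_k+xA),\ s\Big\rangle.$$

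Indeed, in orthonormal bases in which $\varphi_k$ is diagonal with nonzero entries $\lambda_1,\dots,\lambda_r$, both sides equal $\sum_{j\le r}A_{jj}/\lambda_j$. So $\sigma$ and $a$ have entries in $\mathcal S$. The claim about type is clear.

We have $(D+a)\varphi=D\varphi+a\varphi-\varphi a$ and $(D\varphi)\varphi=-\varphi D\varphi$. In case (S), it follows that

$$(D+a)\varphi=(1-\sigma\varphi-\varphi\sigma)D\varphi=0.$$

In case (F), the term with $b$ drops out because $(1-\varphi_1\sigma_1)\varphi_1=0$. On $E_k$ with $k\ge1$ we get

$$(D+a)\varphi=(D\varphi)(1-\sigma\varphi-\varphi\sigma)=0.$$

It remains to see that the induced connection in case (F) is basic. Every smooth section of $\mathcal G$ lifts to a field $Y\perp T\mathcal F$. Then $\sigma_1Y=0$, so $(D+a)Y=DY+bY$. Hence the induced connection has type $(1,0)$. If $X$ is tangent to $\mathcal F$, then $X=\varphi_1\sigma_1X$, so $D_YX\equiv(D_Y\varphi_1)\sigma_1X$ modulo $T\mathcal F$. Since $D_0$ is torsion free,

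$$(D+a)_XY\equiv D_XY-D_YX=[X,Y].\qquad∎$$

We use the Poincaré lemma in one real variable $u$. Let $\Omega=A(u)+du\wedge B(u)$ be a closed form on $(M\setminus Z)\times\mathbb R$, where $A$ and $B$ are locally polynomials in $u$ with coefficients in $\mathcal S$. Closedness gives $\partial_uA=d_MB$, and therefore

$$\Omega=A(0)+d(H\Omega),\qquad H\Omega=\int_0^uB(u')\,du'.\tag{8}$$

The operator $H$ preserves $\mathcal J^\ell$.

**Proof of (a).** By Lemma 2, we can apply (8) to $\Omega=\Phi(D+ua)$. Write

$$H\Omega=\sum_{k\ge1}u^kT_k,\qquad T=\sum_{k\ge1}T_k\in\mathcal S.$$

Let $\lambda$ be any smooth function vanishing near $Z$. Substituting $u=\lambda$ in (8) gives

$$\Phi(D+\lambda a)=\Phi(D)+d\sum_k\lambda^kT_k\quad\text{on }M.\tag{9}$$

Substituting $u=1$ gives $0=\Phi(D)+dT$ on $M\setminus Z$, because $D+a$ is adapted. Now take $\lambda=\chi_\epsilon$ in (9) and use (6):

$$R^\Phi=\Phi(D)+d[T]=\operatorname{Res}T.\tag{10}$$

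The first expression shows that the limit exists, is independent of the cutoff family, is closed, and represents $\Phi(\mathcal G)$. The second shows that it is pseudomeromorphic and supported on $Z$. The form $T$ depends locally on the data, and it lies in $\mathcal J^\ell$ for pairs of type $(1,0)$. This gives the remaining claims. ∎

**Proof of (b).** First suppose that the two sets of data $(\psi^0,D^0,a^0)$ and $(\psi^1,D^1,a^1)$ use the same Green resolution. Interpolate all three entries linearly with a parameter $v\in[0,1]$. The interpolated connection $D^v+a^v$ is adapted.

The construction above, with $v$ as an extra variable, gives a form $T^v+dv\wedge S^v$ that is polynomial in $v$ with coefficients in $\mathcal S$. Its differential is $-\Phi(D^v)$, a smooth form on $M\times[0,1]$. Integrating the $dv$-component of this identity gives

$$T^1-T^0=dS+\text{a smooth form},\qquad S=\int_0^1S^v\,dv\in\mathcal S.$$

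By (7) and (10), the two currents differ by $dN$ with $N=-\operatorname{Res}S$. For pairs of type $(1,0)$ we have $S\in\mathcal J^\ell$, which gives the bidegrees of $N$.

For different Green resolutions we use the fact by which Green shows that $\Phi(\mathcal G)$ is well defined [Gr, proof of Theorem 2.4]: *his resolutions for two covers are restrictions of a single one for the disjoint union of the covers.* Extending each partition of unity by zero to the union does not change (3). This reduces the claim to the first case. ∎

Only the first case of (b) is used below.

## 5. The lowest degrees: proof of (c) and (d)

In this section all pairs have type $(1,0)$, and all statements are local.

**Proof of (c).** The current $R^\Phi=\operatorname{Res}T$ has antiholomorphic degree at most $\ell$. By Lemma 4, it vanishes if $\operatorname{codim}Z>\ell$.

Suppose $\operatorname{codim}Z\ge\ell$. The current $N=-\operatorname{Res}S$ has antiholomorphic degree at most $\ell-1$, so it vanishes by Lemma 4. Thus, for a fixed Green resolution, $R^\Phi$ is independent of $(\psi,D,a)$. On $U_\alpha$ we may take $\psi_\alpha=1$. Then (3) is the ordinary characteristic form of the single resolution $E^\alpha$.

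Near a point, every finite free resolution is the direct sum of the minimal one and shifted complexes $\mathrm{id}:\mathcal O\to\mathcal O$ [E, Theorem 20.2]. So any two become isomorphic as resolutions of $\mathcal G$ after adding such summands. Give the new summands the trivial connection and $a=0$; this changes no characteristic form. Hence $R^\Phi$ can be computed from any admissible pair of type $(1,0)$ on any single local resolution. ∎

**Proof of (d).** By (c), we may work with one resolution, choose the pair freely, and assume $\ell=p$.

*Step 1: products vanish.* Let $\Phi=\Phi_1\Phi_2$, with both factors homogeneous of positive degree. Take $D=d$ in holomorphic frames. Put $\Omega_j=\Phi_j(D+ua)$ and $\Omega=\Omega_1\wedge\Omega_2$. These forms pull back to zero at $u=0$ and at $u=1$. By (8), the form

$$\Xi=H\Omega-(H\Omega_1)\wedge\Omega_2\in\mathcal J^p$$

is closed. It pulls back to $0$ at $u=0$ and to $T$ at $u=1$. Applying (8) to $\Xi$ gives $T=dS$, where $S\in\mathcal S\cap\mathcal J^p$ has degree $2p-2$. By Lemma 4, $\operatorname{Res}S=0$. Hence $R^\Phi=-d\operatorname{Res}S=0$.

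Now let $P$ be the $p$-th power sum, so that

$$P(\nabla)=\sum_k(-1)^k\operatorname{tr}\Big(\frac i{2\pi}\nabla_k^2\Big)^p.$$

By Newton's identity, $P=(-1)^{p-1}p\,e_p$ modulo products. It therefore remains to prove

$$R^P(\mathcal G)=p!\,[\mathcal G]_p.\tag{11}$$

*Step 2: both sides of (11) are additive.* Let $0\to\mathcal G'\to\mathcal G\to\mathcal G''\to0$ be exact. The right side of (11) is additive because multiplicities are lengths.

Choose resolutions $E',E''$ of $\mathcal G',\mathcal G''$, with $\sigma',\sigma''$ and $a',a''$ as in (1). By the horseshoe lemma, $\mathcal G$ has a resolution $E'\oplus E''$ with a triangular differential $\varphi$. Write

$$\varphi=\begin{pmatrix}\varphi'&f\\0&\varphi''\end{pmatrix},\qquad
\sigma=\begin{pmatrix}\sigma'&-\sigma'f\sigma''\\0&\sigma''\end{pmatrix}.$$

Outside $Z$, the off-diagonal entry of $\varphi\sigma+\sigma\varphi$ is $\sigma'(\varphi'f+f\varphi'')\sigma''=0$. So $\varphi\sigma+\sigma\varphi=1$.

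By Lemma 5, $D=D'\oplus D''$ and $a=\sigma D\varphi$ form an admissible pair. The matrix $a$ is triangular with diagonal $a',a''$. Therefore

$$P(D+\chi_\epsilon a)=P(D'+\chi_\epsilon a')+P(D''+\chi_\epsilon a'').$$

A cutoff family for $\mathcal G$ is also one for $\mathcal G'$ and $\mathcal G''$. Letting $\epsilon\to0$ shows that $R^P$ is additive.

*Step 3: reduction to a submanifold.* A prime filtration of a stalk of $\mathcal G$ extends to a neighbourhood. By Step 2, we may assume $\mathcal G=\mathcal O_Y$, with $Y$ reduced and of pure codimension at least $p$. If the codimension exceeds $p$, both sides of (11) vanish.

Otherwise let $W=\{h=0\}$ be the singular locus of $Y$. Each side of (11) is the limit of its products with $\chi(|h|^2/\epsilon)$. For the left side this is Lemma 4. For the right side it holds because $[Y]$ has no mass on $W$. So we may assume $Y=\{z=0\}$, where $z=(z_1,\dots,z_p)$ is part of a coordinate system.

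*Step 4: the Koszul complex.* Regard $z$ as a section of the trivial bundle $V=\mathbb C^p$. Then $\mathcal O_Y$ is resolved by $\Lambda^\bullet V^*$, with differential given by contraction with $z$.

The section $z$ is parallel for the connection $d+\theta$, where $\theta_{jk}=-\bar z_k\,dz_j/|z|^2$. So the induced connection $d+a$ on $\Lambda^\bullet V^*$ is compatible, and $(d,a)$ is admissible.

Put $x=|z|^2$ and $\chi_\epsilon=\chi(x/\epsilon)$. Let $A$ be $i/2\pi$ times the curvature of $d+\chi_\epsilon\theta$. The degree $p$ part of the identity

$$\sum_k(-1)^k\operatorname{tr}\Lambda^k(e^{-A})=\det(1-e^{-A})$$

gives $P(d+\chi_\epsilon a)=p!\det A$.

The form $\det A$ has top degree on $\mathbb C^p$, so only the $(1,1)$-part of the curvature contributes. That part is the matrix $(dz_j\wedge\bar\partial y_k)$, where $y_k=g(x)\bar z_k$ and $g=\chi_\epsilon/x$. Since $\det(\partial y_k/\partial\bar z_j)=g^{p-1}(g+xg')$, we obtain

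$$\det A=p!\Big(\frac i{2\pi}\Big)^p\bigwedge_j(dz_j\wedge\bar\partial y_j)
=\frac{p!}{\pi^p}\,x^{1-p}\chi_\epsilon^{p-1}\,\frac{d\chi_\epsilon}{dx}\,dV.$$

On radial functions, $dV=\pi^px^{p-1}dx/(p-1)!$. Hence

$$\int_{\mathbb C^p}\det A=\int_0^\infty d(\chi_\epsilon^p)=1.$$

The forms $\det A$ are the pullbacks of one compactly supported form under $z\mapsto z/\sqrt\epsilon$. So they converge to $[Y]$, which proves (11). ∎

## 6. The Baum–Bott class: proof of (e)

We recall the definition from [BB, §§5–7]. Take a neighbourhood $U$ of $Z'$ that deformation retracts to $Z'$, meets $Z$ only in $Z'$, and carries a finite real analytic locally free resolution $F$ of $\mathcal G$. Take a smooth connection $\nabla^F$ on $F$ that is adapted outside a compact set. The residue is the class of $\Phi(\nabla^F)$ in

$$H_c^{2\ell}(U,\mathbb C)\cong H_{2n-2\ell}(Z',\mathbb C).$$

Replace $M$ by $U$. Choose a smooth function $\lambda$ that vanishes near $Z'$ and equals $1$ outside a compact set. By (9) and (10),

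$$R^\Phi-\Phi(D+\lambda a)=d\Big([T]-\sum_k\lambda^kT_k\Big),$$

and the current in parentheses has compact support. So it suffices to compare $\Phi(D+\lambda a)$ with $\Phi(\nabla^F)$. We will realize both by formula (3) on one system of complexes.

Smooth functions are flat over real analytic functions [Ma, Chapter VI], and hence over holomorphic ones. So $F$ and the $E^\Delta$ give resolutions of the same sheaf $\mathcal G\otimes C^\infty$. By the comparison theorem for resolutions and partitions of unity, there are smooth chain maps $f_\alpha:F\to E^\alpha$ lifting the identity. Any two such lifts into the same resolution are homotopic.

Let $C$ be the cone of $\mathrm{id}_F$, and $c:F\to C$ the inclusion. The complex $C$ is contractible, and a chain map out of $F$ is null-homotopic exactly when it factors through $c$. Every contractible complex has a compatible connection, namely $D+\sigma D\varphi$ as in Lemma 5.

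Put $\widehat E^\Delta=E^\Delta\oplus C$. Let $\nabla_0^\Delta$ be the direct sum of $(D+\lambda a)^\Delta$ and a fixed compatible connection on $C$. This family satisfies $(*)$ and is adapted outside a compact set. By Lemma 1, $\Phi(\nabla_0)=\Phi(D+\lambda a)$.

We now construct the second family. The map $\iota_\alpha=(f_\alpha,c):F\to\widehat E^\alpha$ is a pointwise injective quasi-isomorphism. Its cokernel is a bounded exact complex of smooth vector bundles, hence contractible. So there is a splitting of complexes

$$\widehat E^\alpha=\iota_\alpha F\oplus Q^\alpha,$$

with $Q^\alpha$ contractible. Fix a compatible connection on each $Q^\alpha$. For a vertex $j$ of $\Delta$, write $\iota_j=\iota_{\alpha_j}$. Let $\nabla^{\Delta,j}$ be the direct sum connection on

$$\widehat E^\Delta=\iota_jF\oplus Q^{\alpha_j}\oplus K^{\Delta,j},$$

where $\iota_jF$ carries $\nabla^F$ and $K^{\Delta,j}$ carries the connection induced by $D$.

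These connections preserve different copies of $F$, so we align the copies. For the two vertices $j,k$ of an edge $e$, the map $\iota_k-\iota_j:F\to E^e$ is null-homotopic. Choose, once for each edge and each ordering of its vertices, a chain map $h_{jk}:C\to E^e$ with

$$h_{jk}c=\iota_k-\iota_j.$$

Put $h_{jj}=0$. View $h_{jk}$ as an endomorphism of $\widehat E^\Delta$ that vanishes on $E^\Delta$, and set

$$g_j=1+\sum_kt_kh_{jk},\qquad
\nabla_1^\Delta=\sum_jt_j\;g_j\circ\nabla^{\Delta,j}\circ g_j^{-1}.$$

Each $g_j$ is a chain automorphism inducing the identity on $\mathcal G$. So $\nabla_1^\Delta$ is adapted wherever $\nabla^F$ is.

On a face $\tau$ containing $j$, the map $g_j$ preserves $\widehat E^\tau$, restricts to the corresponding map for $\tau$, and induces the identity on $\widehat E^\Delta/\widehat E^\tau$. So $\nabla_1$ satisfies $(*)$.

Finally, $g_j\iota_j=\sum_kt_k\iota_k$ is independent of $j$. Every connection $g_j\circ\nabla^{\Delta,j}\circ g_j^{-1}$ preserves the image of this map, restricts there to $\nabla^F$, and induces a compatible connection on the exact quotient. The same holds for their convex combination $\nabla_1^\Delta$. By Lemma 1, $\Phi(\nabla_1^\Delta)=\Phi(\nabla^F)$ for every $\Delta$. Formula (3) then gives $\Phi(\nabla_1)=\Phi(\nabla^F)$.

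The family $(1-v)\nabla_0+v\nabla_1$ satisfies $(*)$ and is adapted outside a compact set. By Lemma 2, its form is closed and compactly supported on $M\times[0,1]$. Integrating over $v$ shows that $\Phi(D+\lambda a)$ and $\Phi(\nabla^F)$ have the same class in $H_c^{2\ell}(M,\mathbb C)$. This proves (e) and completes the proof of the theorem. ∎

## References

* [AW10] M. Andersson, E. Wulcan, *Decomposition of residue currents*, J. Reine Angew. Math. 638 (2010).
* [AW18] M. Andersson, E. Wulcan, *Direct images of semi-meromorphic currents*, Ann. Inst. Fourier 68 (2018).
* [BB] P. Baum, R. Bott, *Singularities of holomorphic foliations*, J. Differential Geom. 7 (1972).
* [BM] E. Bierstone, P. Milman, *Canonical desingularization in characteristic zero by blowing up the maximum strata of a local invariant*, Invent. Math. 128 (1997).
* [BS] J.-E. Björk, H. Samuelsson, *Regularizations of residue currents*, J. Reine Angew. Math. 649 (2010).
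* [BT] R. Bott, L. Tu, *Differential Forms in Algebraic Topology*, Springer, 1982.
* [CH] N. Coleff, M. Herrera, *Les courants résiduels associés à une forme méromorphe*, Lecture Notes in Math. 633, Springer, 1978.
* [E] D. Eisenbud, *Commutative Algebra with a View Toward Algebraic Geometry*, Springer, 1995.
* [Gr] H. I. Green, *Chern classes for coherent sheaves*, PhD thesis, University of Warwick, 1980.
* [Ha] Z. Han, *Characteristic currents on cohesive modules*, arXiv:2404.09439.
* [HaL] F. R. Harvey, H. B. Lawson, *A theory of characteristic currents associated with a singular connection*, Astérisque 213 (1993).
* [HeL] M. Herrera, D. Lieberman, *Residues and principal values on complex spaces*, Math. Ann. 194 (1971).
* [Hi] H. Hironaka, *Resolution of singularities of an algebraic variety over a field of characteristic zero I, II*, Ann. of Math. 79 (1964).
* [Ho] T. Hosgood, *Simplicial Chern–Weil theory for coherent analytic sheaves, part I*, arXiv:2003.10023.
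* [KLW23] L. Kaufmann, R. Lärkäng, E. Wulcan, *Baum–Bott residue currents*, arXiv:2302.08887.
* [KLW24] L. Kaufmann, R. Lärkäng, E. Wulcan, *Global Chern currents of coherent sheaves and Baum Bott currents*, arXiv:2404.14585.
* [LW18] R. Lärkäng, E. Wulcan, *Residue currents and fundamental cycles*, Indiana Univ. Math. J. 67 (2018).
* [LW21] R. Lärkäng, E. Wulcan, *Residue currents and cycles of complexes of vector bundles*, Ann. Fac. Sci. Toulouse Math. 30 (2021).
* [LW22] R. Lärkäng, E. Wulcan, *Chern currents of coherent sheaves*, Épijournal Géom. Algébrique 6 (2022), Article 14.
* [Ma] B. Malgrange, *Ideals of Differentiable Functions*, Oxford University Press, 1966.
* [TT] D. Toledo, Y. L. L. Tong, *Green's theory of Chern classes and the Riemann–Roch formula*, Contemp. Math. 58 (1986).
* [We] Z. Wei, *Residue currents of cohesive modules and the generalized Poincaré–Lelong formula on complex manifolds*, arXiv:2409.17362.
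* [Wu] X. Wu, *Generalised Lelong–Poincaré formula in complex Bott–Chern cohomology*, arXiv:2410.01634.
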